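\documentclass[12pt]{amsart}

\usepackage[hmargin=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\OGr}{\widetilde{\operatorname{Gr}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\q}{\mathbf{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Oriented Grassmannians of 3-planes via duality]{The mod 2 cohomology rings of oriented Grassmannians of 3-planes via duality and a derivation}
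\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Matszangosz and Wendt describing the ring ${\rm H}^*(\OGr_3(n);\F_2)$ for $2^{t-1}<n\leq 2^t-4$. A cross product identity gives a free resolution of the characteristic subring, and its transpose presents the anomalous module. The products are determined by a derivation, which shows that every class on $\Gr_3(n)$ annihilated by $w_1$ is divisible by $w_1$. The proof uses no Koszul homology, Gr\"obner bases or previously computed cases. It applies without change for $2^{t-1}\leq n\leq 2^t-2$, so it also proves the results of Colovi\'c--Prvulovi\'c and Jovanovi\'c--Prvulovi\'c on which the original argument depends.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The mod~2 cohomology of the real Grassmannian $\Gr_k(n)$ is generated by Stiefel--Whitney classes. Its double cover, the Grassmannian $\OGr_k(n)$ of oriented $k$-planes in $\R^n$, carries further classes, and their products are harder to find. For $k=3$ and most $n$, the ring was determined by Matszangosz and Wendt \cite{MW}. In this paper, we derive their result directly from Borel's presentation of the cohomology of $\Gr_3(n)$.

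\subsection{Known results}
Fukaya \cite{Fukaya} and Korba\v s \cite{Korbas} studied the relations between the Stiefel--Whitney classes of $\OGr_3(n)$. Basu and Chakraborty \cite{BC} found the degrees of the other generators, and described the ring for $n=2^t-3,\dots,2^t$ up to some unknown polynomials. Using Gr\"obner bases, these were determined by Colovi\'c and Prvulovi\'c \cite{CP} for $n=2^t$, and by Jovanovi\'c and Prvulovi\'c \cite{JP} for $n=2^t-3$, $2^t-2$ and, up to one coefficient, $2^t-1$.

All other $n$ are treated in \cite[Theorem 1.1]{MW}, and we know of no second proof of that theorem. The module structure is obtained there from Koszul homology. The squares of the two additional generators are computed by two inductions on $n$, whose initial cases are the theorems of \cite{CP} and \cite{JP}. These in turn rest on \cite{BC}.

\subsection{The setup}
All cohomology has coefficients in $\F_2$. Following \cite{MW}, we write $W_1=\F_2[w_1,w_2,w_3]$ and $W_2=\F_2[w_2,w_3]$, with $\deg w_l=l$. Define $Q_m\in W_1$ and $q_m,r_m\in W_2$ to be $0$ for $m<0$, to be $1$ for $m=0$, and for $m\geq 1$ by
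\begin{equation}\label{eq:recursions}
\begin{gathered}
Q_m=w_1Q_{m-1}+w_2Q_{m-2}+w_3Q_{m-3},\\
q_m=w_2q_{m-2}+w_3q_{m-3},\qquad r_m=w_2r_{m-1}+w_3^2r_{m-3}.
\end{gathered}
\end{equation}
Thus $q_m=Q_m|_{w_1=0}$ has degree $m$, and $r_m$ has degree $2m$. Expanding the generating functions as geometric series gives the closed forms
\[
q_m=\sum_{2b+3c=m}\binom{b+c}{b}w_2^bw_3^c,\qquad r_m=\sum_{b+3c=m}\binom{b+c}{b}w_2^bw_3^{2c},
\]
which we will not need. Borel's theorem \cite{Borel} states that
\[
G:={\rm H}^*(\Gr_3(n))=W_1/(Q_{n-2},Q_{n-1},Q_n).
\]
Put $H={\rm H}^*(\OGr_3(n))$. The Gysin sequence of the double cover is an exact sequence of graded $W_2$-modules, with maps of degree $0$,
\begin{equation}\label{eq:gysin}
0\longrightarrow C\longrightarrow H\stackrel{\delta}{\longrightarrow}K\longrightarrow 0.
\end{equation}
Here $C=G/w_1G=W_2/(q_{n-2},q_{n-1},q_n)$ is the \emph{characteristic subring} of $H$, and $K=\ker(w_1\colon G\to G)$ is the \emph{anomalous module}.

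\subsection{The result and the method}
The following statement is \cite[Theorem 1.1]{MW}, with the range $2^{t-1}<n\leq 2^t-4$ enlarged at both ends.

\begin{theorem}\label{thm:main}
Suppose that $t\geq 3$ and $2^{t-1}\leq n\leq 2^t-2$. Put $i=2^t-3-n$ and $j=n-2^{t-1}+1$. There are classes $a_n,d_n\in H$, of degrees $3n-2^t-1$ and $2^t-4$ respectively, such that as a graded $C$-module
\[
H\cong C\langle 1,a_n,d_n\rangle/(q_ia_n+r_{j-1}d_n,\ q_{i+1}a_n+w_3r_{j-2}d_n,\ w_3q_{i-1}a_n+r_jd_n),
\]
and such that
\[
a_n^2=a_nd_n=d_n^2=0.
\]
\end{theorem}

There are three steps.
\begin{itemize}
\item[(I)] The vector $(q_{n-2},q_{n-1},q_n)$ is a cross product $u\times v$. This gives a free resolution of $C$ (Proposition~\ref{prop:resolution}).
\item[(II)] The module $K$ is dual to $C$, so it is presented by the transpose of the matrix $(u\ v)$ (Proposition~\ref{prop:presentation}).
\item[(III)] Differentiating an equation $w_1y=0$ shows that $K\subseteq w_1G$, whence $K\cdot K=0$ (Proposition~\ref{prop:square-zero}).
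\end{itemize}
All relations then lift from $K$ to $H$, because $C$ vanishes in their degrees.

Several ingredients come from \cite{MW}: the vectors $u$ and $v$, the statement of (I), the pairing between $K$ and $C$, and the lifting of relations by means of degrees and Steenrod squares. We prove each of them here. The simplification lies in a short matrix proof of (I), in (II), which replaces the Koszul homology computation, and above all in (III), which replaces both inductions together with their input from \cite{BC,CP,JP}. Besides Borel's theorem and the Gysin sequence, we assume only Poincar\'e duality and the formal properties of Steenrod squares and of $\Ext$.

\subsection{Structure of the paper}
Section~\ref{sec:general} contains the topological input. Steps (I) and (II) occupy Sections~\ref{sec:syzygies} and~\ref{sec:presentation}. In Section~\ref{sec:products} we carry out step (III) and deduce the theorem, and in Section~\ref{sec:boundary} we look at the ends of the range. The integers $t,n,i,j$ are as in Theorem~\ref{thm:main} throughout; in particular $i\geq -1$ and $j\geq 1$.

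\section{Generalities on the Gysin sequence}\label{sec:general}

We begin with three properties of \eqref{eq:gysin}. The first is \cite[Proposition 2.3]{MW}; for the third, compare \cite[Lemma 8.2]{MW} and \cite[Section 2]{MW2}. We write $(-)^\vee=\Hom_{\F_2}(-,\F_2)$.

\begin{lemma}\label{lem:gysin}\leavevmode
\begin{enumerate}
\item There is an isomorphism of $W_2$-modules $K\cong C^\vee$ taking $K^m$ to $(C^{3n-9-m})^\vee$.
\item The map $\delta$ is injective in degrees $\geq 2n-5$.
\item For homogeneous $x\in H$, we have $\delta(x^2)=\delta(x)^2$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The closed manifold $\Gr_3(n)$ has dimension $3n-9$. Its Poincar\'e pairing is perfect and satisfies $\langle fy,z\rangle=\langle y,fz\rangle$. Hence $K=(w_1G)^\perp\cong(G/w_1G)^\vee$ as modules.

(2) The ring $G$ agrees with $W_1$ in degrees $\leq n-3$, so $K^m=0$ for $m\leq n-4$. By (1), $C=\ker\delta$ vanishes in degrees $\geq 2n-5$.

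(3) The double cover is the sphere bundle of the determinant line bundle. If $U$ is the Thom class and $\partial$ is the coboundary of the pair of disk and sphere bundles, then $\delta$ is defined by $\partial x=\delta(x)U$. Let $y=\delta(x)$. Applying the total square to $w_1y=0$ and cancelling the unit $1+w_1$ gives $w_1\Sq(y)=0$. Therefore
\[
\partial\Sq(x)=\Sq(yU)=\Sq(y)(1+w_1)U=\Sq(y)U.
\]
So $\delta\Sq(x)=\Sq(y)$, and we take the part of degree $2\deg x$.
\end{proof}

\section{A resolution of the characteristic subring}\label{sec:syzygies}

In this section we find all syzygies between $q_{n-2},q_{n-1},q_n$. Consider the following elements of $W_2^3$, regarded as columns:
\[
\q_m=(q_{m-2},q_{m-1},q_m),\qquad u_m=(r_m,w_3r_{m-2},r_{m-1}),\qquad v_m=(w_3q_{m-1},q_{m+1},q_m).
\]
We abbreviate $u=u_j$ and $v=v_i$; these are the ascending and descending relations of \cite{MW}. The recursions \eqref{eq:recursions} say that, for $m\geq 0$,
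\begin{equation}\label{eq:matrix}
M^{\rm t}\q_m=\q_{m+1},\quad Mv_{m-1}=v_m,\quad Mu_{m+1}=w_3u_m,\qquad\text{where }
M=\begin{pmatrix}0&0&w_3\\1&0&w_2\\0&1&0\end{pmatrix}.
\end{equation}

\begin{proposition}[cf.\ {\cite[Proposition 6.3]{MW}}]\label{prop:resolution}
We have $u\times v=\q_n$, and the sequence
\begin{equation}\label{eq:resolution}
0\longrightarrow W_2^2\xrightarrow{\ (u\ v)\ }W_2^3\xrightarrow{\ s\mapsto s\cdot\q_n\ }W_2\longrightarrow C\longrightarrow 0
\end{equation}
is exact.
\end{proposition}

\begin{proof}
Since $v_0=(0,0,1)$, equation \eqref{eq:matrix} gives
\[
q_{2m+1}=v_0\cdot\q_{2m+1}=v_m\cdot\q_{m+1}=w_3q_{m-1}^2\qquad(m\geq 0).
\]
Starting from $q_1=0$, we get $q_{2^l-3}=0$ for all $l\geq 2$. Let $p=2^{t-1}-1$, so that $q_{p-2}=0$, $i+j=p-1$ and $p+j=n$. As $u_0=(1,0,0)$, we have
\[
u_0\times v_{p-1}=(0,q_{p-1},q_p)=\q_p.
\]
Every $3\times 3$ matrix $P$ satisfies $\det(P)\,(x\times y)=P^{\rm t}(Px\times Py)$. For $P=M^j$, whose determinant is $w_3^j$, this yields
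\[
w_3^j\,(u_j\times v_i)=(M^{\rm t})^j\bigl(w_3^ju_0\times v_{p-1}\bigr)=w_3^j\,\q_n.
\]
Hence $u\times v=\q_n$.

The entries of $\q_n$ have greatest common divisor $1$, because $C$ is finite-dimensional. In particular $\q_n\neq 0$, so over the fraction field of $W_2$ the vectors $u,v$ are a basis of the solutions of $s\cdot\q_n=0$. If such a solution $s=\alpha u+\beta v$ lies in $W_2^3$, then so do $s\times v=\alpha\q_n$ and $u\times s=\beta\q_n$. The reduced denominators of $\alpha$ and $\beta$ therefore divide all entries of $\q_n$, and $\alpha,\beta\in W_2$.
\end{proof}

The following consequence will be used for the products.

\begin{corollary}\label{cor:first-entry}
If $s=(s_1,s_2,s_3)\in W_2^3$ and $s\cdot\q_n=0$, then $s_1q_{n-3}=0$ in $C$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:resolution} and since $j\geq 1$, we have $s_1\in(r_j,w_3)\subseteq(r_{j-1},w_3)$. The element $w_3q_{n-3}=q_n+w_2q_{n-2}$ vanishes in $C$. Moreover, $w_3u_{j-1}\cdot\q_{n-1}=u_j\cdot\q_n=0$ by \eqref{eq:matrix}. Cancelling $w_3$ in $W_2$ shows that $r_{j-1}q_{n-3}\in(q_{n-2},q_{n-1})$, so this element vanishes in $C$ too.
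\end{proof}

\begin{remark}
The vanishing of $q_{2^l-3}$ goes back to \cite{Fukaya,Korbas}, and the formula for $q_{2m+1}$ is also known, cf.~\cite{CP2}. The exactness of \eqref{eq:resolution} is an instance of the Hilbert--Burch theorem \cite[Theorem 20.15]{Eisenbud}.
\end{remark}

\section{The anomalous module via duality}\label{sec:presentation}

We now read off $K$ from the resolution \eqref{eq:resolution}. The first half of the proof is the standard description of the dual of a module of finite length, cf.~\cite[Chapter 21]{Eisenbud}. We include it to keep track of degrees.

\begin{proposition}\label{prop:presentation}
As a graded $W_2$-module, and hence as a $C$-module, $K$ is presented by generators $A_n$ and $D_n$, of degrees $3n-2^t-1$ and $2^t-4$, and the relations
\begin{equation}\label{eq:relations}
q_iA_n+r_{j-1}D_n,\qquad q_{i+1}A_n+w_3r_{j-2}D_n,\qquad w_3q_{i-1}A_n+r_jD_n.
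\end{equation}
\end{proposition}

\begin{proof}
Consider the exact sequence
\[
0\to W_2\to W_2[w_2^{-1}]\oplus W_2[w_3^{-1}]\to W_2[w_2^{-1},w_3^{-1}]\to E\to 0,
\]
where $E$ has the basis $w_2^{-b-1}w_3^{-c-1}$ with $b,c\geq 0$. The functors $\Ext^*_{W_2}(C,-)$ vanish on the three localizations, since $w_2$ and $w_3$ are nilpotent in $C$. Thus
\[
\Ext^2_{W_2}(C,W_2)\cong\Hom_{W_2}(C,E)\cong C^\vee\cong K.
\]
The middle map takes the coefficient of $w_2^{-1}w_3^{-1}$; its inverse sends $\lambda$ to the map $x\mapsto\sum_{b,c}\lambda(w_2^bw_3^cx)w_2^{-b-1}w_3^{-c-1}$. The last map is Lemma~\ref{lem:gysin}(1). An element of degree $-e$ on the left corresponds to a functional on $C^{e-5}$, and so to an element of $K^{3n-4-e}$.

The resolution \eqref{eq:resolution} is graded if the basis of $W_2^3$ has degrees $n-2,n-1,n$. Then $u$ and $v$ have degrees $n-2+2j=3n-2^t$ and $n+i=2^t-3$. The module $\Ext^2_{W_2}(C,W_2)$ is the cokernel of the transpose of $(u\ v)$. Call its generators dual to $u$ and $v$ respectively $D_n$ and $A_n$. Their degrees in $K$ are $2^t-4$ and $3n-2^t-1$, and the relations are the three entries of $vA_n+uD_n$.
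\end{proof}

\section{Products and the proof of the theorem}\label{sec:products}

It remains to compute products and to pass from $K$ to $H$. The products inside $G$ can all be treated at once, without knowing representatives of $A_n$ and $D_n$.

\begin{proposition}\label{prop:square-zero}
We have $K\subseteq w_1G$. Consequently $K\cdot K=0$ in $G$.
\end{proposition}

\begin{proof}
Let $\nabla$ be the derivation of $W_1$ with $\nabla w_1=1$, $\nabla w_2=0$ and $\nabla w_3=w_2$. Then $\nabla Q_m=mQ_{m-1}$. Indeed, this is clear for $m\leq 1$, and for $m\geq 2$ the recursion gives inductively
\[
\nabla Q_m=Q_{m-1}+(m-1)(w_1Q_{m-2}+w_2Q_{m-3}+w_3Q_{m-4})=mQ_{m-1}.
\]

Let $y\in W_1$ represent an element of $K$, so that
\[
w_1y=f_1Q_{n-2}+f_2Q_{n-1}+f_3Q_n
\]
for some $f_l\in W_1$. Setting $w_1=0$ shows that the polynomials $s_l=f_l|_{w_1=0}$ satisfy $s\cdot\q_n=0$. If instead we first apply $\nabla$ and then reduce modulo $(w_1,Q_{n-2},Q_{n-1},Q_n)$, only one term survives on each side:
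\[
y=(n-2)\,s_1q_{n-3}\quad\text{in } C.
\]
By Corollary~\ref{cor:first-entry} this is zero. Hence $K\subseteq w_1G$, and $K\cdot K\subseteq w_1G\cdot K=0$.
\end{proof}

\begin{remark}
If the $w_l$ are viewed as the elementary symmetric polynomials in $x_1,x_2,x_3$, then $\nabla=\sum_l\partial/\partial x_l$. This operator is familiar from the theory of Schur and Schubert polynomials, see e.g.\ \cite{HPSW,Nenashev}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose any homogeneous $a_n,d_n\in H$ with $\delta(a_n)=A_n$ and $\delta(d_n)=D_n$. Substituting them into \eqref{eq:relations} gives three elements of $\ker\delta$, of degrees $2n-4$, $2n-3$ and $2n-2$. These vanish by Lemma~\ref{lem:gysin}(2). By Proposition~\ref{prop:presentation}, the assignment $A_n\mapsto a_n$, $D_n\mapsto d_n$ is therefore a $C$-linear section of $\delta$. So $H\cong C\oplus K$, which is the asserted module structure.

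If $x\in H$ is homogeneous of degree $\geq n-2$, then $\delta(x^2)=\delta(x)^2=0$ by Lemma~\ref{lem:gysin}(3) and Proposition~\ref{prop:square-zero}, and so $x^2=0$ by Lemma~\ref{lem:gysin}(2). This applies to both generators, as $\deg a_n\geq n-1$ and $\deg d_n\geq n-2$. Finally, $a_nd_n$ has degree $3n-5$, which exceeds the dimension $3n-9$ of $\OGr_3(n)$.
\end{proof}

In other words, $H$ is the trivial square-zero extension of $C$ by its dual $C^\vee$.

\begin{example}
For $n=9$ we have $u=(w_2^2,w_3,w_2)$ and $v=(w_3^2,0,w_2^2)$. Their cross product $(w_2^2w_3,\ w_2^4+w_2w_3^2,\ w_3^3)$ lists the relations of $C$. The classes $a_9$ and $d_9$ have degrees $10$ and $12$, and the entries of $va_9+ud_9$ give the relations $w_3^2a_9=w_2^2d_9$, $w_3d_9=0$ and $w_2^2a_9=w_2d_9$.
\end{example}

\section{Discussion of the boundary cases}\label{sec:boundary}

We close with the three values of $n$ in Theorem~\ref{thm:main} that lie outside the range of \cite{MW}. They give the ring structures found in \cite[Theorem 1.1]{CP} and \cite[Theorem 1.1(b),(c)]{JP}.

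\begin{corollary}
For $n=2^{t-1}$, we have $H\cong C[x]/(x^2)$ with $\deg x=n-1$. For $n=2^t-3$ and $n=2^t-2$, the same holds with $\deg x=2^t-4$.
\end{corollary}

\begin{proof}
In these cases $j=1$, $i=0$ and $i=-1$, respectively. So one of the relations \eqref{eq:relations} has a coefficient $1$, which eliminates $D_n$ in the first case and $A_n$ in the other two. Thus $K$ is a cyclic $C$-module. It has the same dimension as $C$ by Lemma~\ref{lem:gysin}(1), so it is free, and Theorem~\ref{thm:main} gives the claim.
\end{proof}

The only values $n\geq 4$ not covered are those of the form $2^l-1$. They would correspond to $j=0$, where the first entry of $u$ is $1$ and the proof of Corollary~\ref{cor:first-entry} does not apply. The exception is necessary: for these $n$ the anomalous generator has a nonzero square, by \cite[Theorem 1.1(a)]{JP}.

\end{document}
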